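# Push, then replace: a short proof of the O(n log n) bound for maximum flow in one-crossing-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambers and Eppstein showed that a maximum flow in a directed 3-clique-sum of planar and bounded-treewidth graphs can be computed in $O(n\log n)$ time, given the decomposition. We give a simpler proof, in which every piece is eliminated by the same rule: push its supply to its boundary, then replace its residual network by a star with at most three leaves. No four-terminal mimicking network, flow algorithm for graphs with crossings, or SPQR tree is needed.

## 1. Introduction

Fix a constant $w\ge3$. Let $G$ be a directed network with $n$ vertices and nonnegative real capacities. A *decomposition* of $G$ is a tree whose nodes are simple undirected graphs, called *pieces*, such that:

- each piece is planar or has treewidth at most $w$;
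- the pieces containing any given vertex of $G$ form a nonempty subtree;
- adjacent pieces share at most three vertices, which form a clique in both;
- the ends of each arc of $G$ are adjacent in some piece.

This is the usual tree representation of a 3-clique-sum. We assume, as usual, that it has size $O(n)$. (If we root the tree and merge into its parent every piece contained in that parent, the remaining pieces have at most $4n$ vertices in total.)

**Theorem 1 (Chambers and Eppstein [CE]).** *Given $G$, a decomposition of $G$, and distinct vertices $s,t$, a maximum $s$–$t$ flow can be computed in $O(n\log n)$ time.*

If a fixed graph $H$ can be drawn with one crossing, then all $H$-minor-free graphs have such decompositions, with $w$ depending on $H$ [RS]. For $H=K_{3,3}$ and $H=K_5$ they can be found in linear time [A, RL], so in those cases the decomposition need not be given.

### Previous work

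The proof in [CE], whose arXiv version we follow, first refines the decomposition using blocks, SPQR trees and separating triangles. It then has two phases.

1. Pieces off the tree path from $s$ to $t$ are replaced by three-terminal stars, with four cases for gluing them in.
2. Pieces on the path have $s$ as a fourth terminal. They are replaced by a special seven-arc network, justified by cut inequalities and a check of seven minimum cuts. Gluing in this network can destroy planarity, so this phase also needs the Hochstein–Weihe flow algorithm for graphs with few crossings [HW].

I know of no simpler published proof. The parallel algorithm of Eppstein and Vazirani [EV] uses mimicking networks with up to six terminals. Recent general algorithms do not imply Theorem 1. On these graphs they take $n^{1+o(1)}$ time for polynomially bounded integer capacities [CKL+], and $n^{3/2+o(1)}$ time for arbitrary capacities [DOSV].

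### What is new

The theorem is that of [CE]. The contribution is its proof, which rests on the observation that **the source never has to be a terminal**.

Regard the source as a stock of supply. Before eliminating a piece, push as much supply as possible to its boundary. Whatever remains inside cannot reach $t$ and can be discarded. The residual piece then has at most three terminals, so a star replaces it, and a star fits inside a triangular face.

The second phase of [CE] therefore disappears, together with its gadget, its cut inequalities and its use of [HW]. We obtain a reduction that makes a constant number of ordinary maximum-flow computations per piece and does not depend on planarity (Proposition 4). Triangulating the planar pieces removes the need for blocks and SPQR trees, and a choice of parents removes the gluing cases. The new proof also avoids a gap in the second phase of [CE], described in Section 5.

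Several ingredients are known. Replacing leaf pieces by small networks comes from [HKNR, CE], and splitting at separating triangles is used in [CE]. Pushing excess to the boundary of a region appears in other flow algorithms [BKM+, SH]. Lemmas 2 and 3 are also known, and we prove them in full.

### Results used without proof

We use textbook facts: max-flow min-cut, path decomposition of flows, and linear-time planarity testing, embedding and triangulation. We also use the following.

- **(P)** A maximum flow from one source to one sink in a directed planar network can be computed in $O(n\log n)$ time [BK].
- **(W)** In a directed network of bounded treewidth it can be computed in $O(n)$ time [HKNR].
- **(T)** In linear time, a plane triangulation can be split along all its separating triangles. The result is a tree of plane triangulations, glued along triangles, in each of which every triangle bounds a face [K, CD].

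Results (P) and (W) cover the case of a single piece. The proof in [CE] uses both, and also performs the splitting in (T).

## 2. Two facts about flows

A *network* is a graph, possibly with parallel edges, in which each edge consists of two opposite arcs $e,\bar e$ with capacities $c(e),c(\bar e)\ge0$. For a vertex set $X$, let $c(X)$ be the total capacity of the arcs leaving $X$. For a function $x$ on vertices, write $x(X)=\sum_{v\in X}x(v)$. Paths and reachability always refer to arcs of positive capacity.

A *flow* is a function $f$ on arcs with $f(\bar e)=-f(e)$ and $f(e)\le c(e)$. We do not require conservation. Let $\partial f(v)$ be the net outflow at $v$. Then $\partial f(X)$ is the sum of $f$ over the arcs leaving $X$. The *residual network* of $f$ has capacities $c-f$. Thus $h$ is a flow in the residual network exactly when $f+h$ is a flow in the original one.

For disjoint sets $U$ of sources and $W$ of sinks, a *$U$–$W$ flow* has $\partial f\ge0$ on $U$, $\partial f\le0$ on $W$, and $\partial f=0$ elsewhere. Its value is $\partial f(U)$. To *limit* a source $u$ to $\ell$, we attach a pendant vertex $u'$ by an arc $u'u$ of capacity $\ell$, and use $u'$ as the source instead. Sinks are limited symmetrically.

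A *call* is one computation of a maximum flow from a single source to a single sink.

**Lemma 2** ([BW, Theorem 4.1]). *A maximum $U$–$W$ flow can be found with $|U||W|$ calls on the same graph.*

*Proof.* Start with the zero flow. For each $u\in U$ in turn, and then for each $v\in W$ in turn, add a maximum $u$–$v$ flow of the current residual network.

Say that $X$ is *closed* if no arc of positive residual capacity leaves it. Adding a $u$–$v$ flow $h$ keeps $X$ closed whenever $u\in X$ or $v\notin X$. Indeed, $h\le0$ on every arc leaving $X$, while $\partial h(X)\ge0$, so $h=0$ on all these arcs.

After the call for $(u,v)$, the set reachable from $u$ is closed and misses $v$. It contains $u$, so it stays closed during the remaining calls for $u$. When these calls are over, the set reachable from $u$ therefore misses all of $W$, and so it stays closed during all later calls. At the end no residual path leads from $U$ to $W$, so the flow is maximum. ∎

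Let $Q$ be a set of at most three vertices of a network $R$. A *$Q$-flow* is a flow with $\partial f=0$ outside $Q$. Its *pattern* is the restriction of $\partial f$ to $Q$. For $q\in Q$, put

$$\alpha(q)=\min\{c(X):X\cap Q=\{q\}\},\qquad \beta(q)=\min\{c(X):X\cap Q=Q\setminus\{q\}\}.$$

The network $\operatorname{star}(R,Q)$ consists of $Q$ and a new centre $z$. For each $q\in Q$ it has an edge $qz$, with capacity $\alpha(q)$ from $q$ to $z$ and $\beta(q)$ from $z$ to $q$. This star is due to Chaudhuri et al. [CSWZ], and the cut argument below to Gale [G].

**Lemma 3.** *The $Q$-flows of $R$ and of $\operatorname{star}(R,Q)$ have the same patterns. With $O(1)$ calls on $R$ plus pendant vertices, we can build the star, or realize any given one of these patterns in $R$.*

*Proof.* Every pattern $x$ has $x(Q)=0$, so consider only such vectors. Clearly $x$ is a pattern of the star exactly when $-\beta(q)\le x(q)\le\alpha(q)$ for all $q$. Since $|Q|\le3$, every nonempty proper subset of $Q$ is a singleton or the complement of one. These inequalities are therefore equivalent to

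$$x(X\cap Q)\le c(X)\quad\text{for all }X\subseteq V(R).\tag{1}$$

Every pattern of $R$ satisfies (1), because $\partial f(X)\le c(X)$.

Conversely, suppose (1) holds. Make each $q$ with $x(q)>0$ a source and each $q$ with $x(q)<0$ a sink, limited to $|x(q)|$. Let $D$ be the sum of the source limits, which is also the sum of the sink limits. A cut whose source side meets $V(R)$ in $X$ has capacity
$$c(X)+D-x(X\cap Q)\ge D.$$
So a maximum flow attains every limit, and its restriction to $R$ has pattern $x$.

Lemma 2 finds this flow with $O(1)$ calls. It also gives $\alpha(q)$ and $\beta(q)$, which are the maximum flow values from $q$ to $Q\setminus\{q\}$ and from $Q\setminus\{q\}$ to $q$. ∎

## 3. The algorithm

An *ordered decomposition* of a network $G$ is a sequence of edge-disjoint networks $P_0,\dots,P_k$ with union $G$, where $P_0$ is the single vertex $t$. Each $i\ge1$ has a *parent* $p(i)<i$. We require that the *boundary*

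$$Q_i=V(P_i)\cap V(P_0\cup\dots\cup P_{i-1})$$

have at most three vertices, all in $P_{p(i)}$. Let $P_i^+$ be the graph obtained from $P_i$ by adding, for each child $j$ of $i$, a new vertex adjacent to the vertices of $Q_j$.

**Proposition 4.** *Given an ordered decomposition, a maximum $s$–$t$ flow can be computed in linear time plus, for each $i$, $O(1)$ calls on $P_i^+$ with at most three pendant vertices attached.*

The algorithm maintains a *supply* $b(v)\ge0$ at each vertex.

> **Sweep($M$).** Set $b(s)=M$ and $b=0$ elsewhere. For $i=k,k-1,\dots,1$, let $H_i$ be $P_i$ together with the stars $S_j$ of its children, let $I_i=V(H_i)\setminus Q_i$, and do the following.
>
> 1. **Push.** In $H_i$, find a maximum flow $g_i$ whose sinks are $Q_i$ and whose sources are the vertices of $I_i$ with positive supply, each limited to its supply. Set $b\leftarrow b-\partial g_i$. Let $R_i$ be the residual network of $g_i$ in $H_i$.
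> 2. **Replace.** Discard the supply left in $I_i$, and set $S_i=\operatorname{star}(R_i,Q_i)$.
>
> Finally, return $b(t)$.

Let $N_i$ be the network consisting of $P_0,\dots,P_i$ and the stars $S_j$ with $p(j)\le i<j$. Step $i$ turns $N_i$ into $N_{i-1}$ by replacing $H_i$ with $S_i$. Let $b_i$ and $b_{i-1}$ be the supplies before and after this step. Thus $N_k=G$, and $N_0$ contains only $t$ and star centres.

### Cost of a sweep

We claim that $b_i$ is positive on at most three vertices, all lying in a single piece $P_j$ with $j\le i$. This holds for $i=k$. If it holds with $j<i$, then $I_i$ has no supply, and step $i$ does not change $b$. If it holds with $j=i$, then after step $i$ all supply lies in $Q_i\subseteq V(P_{p(i)})$. This proves the claim. In particular, star centres never hold supply.

Each push therefore has at most three sources and three sinks. The underlying graph of $H_i$ and $R_i$ is $P_i^+$. By Lemmas 2 and 3, step $i$ takes $O(1)$ calls of the stated kind, plus time linear in the size of $P_i^+$.

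### One sweep finds the value

Let $\lambda$ be the maximum $s$–$t$ flow value in $G$.

**Lemma 5.** *Sweep($M$) returns $\min(M,\lambda)$.*

*Proof.* For a network $N$ with supply $b$, a *preflow* is a flow with $\partial f\le b$. Let $\operatorname{val}(N,b)$ be the maximum of $b(t)-\partial f(t)$ over all preflows. This is the largest supply that can be gathered at $t$. Decompose an optimal preflow into paths and cycles, and keep only the paths that end at $t$. They start at vertices with positive supply, so:

(∗) *Some optimal preflow has $\partial f(v)=0$ at every $v\ne t$ that has no supply or cannot reach $t$.*

Hence $\operatorname{val}(N_k,b_k)=\min(M,\lambda)$ and $\operatorname{val}(N_0,b_0)=b_0(t)$. It remains to show that step $i$ preserves val.

Write $N_i=A\cup H_i$ and $N_{i-1}=A\cup S_i$, where $A$ consists of $P_0,\dots,P_{i-1}$ and the stars $S_j$ with $p(j)<i<j$. Then $A$ contains $t$, and it meets each of $H_i$ and $S_i$ exactly in the vertex set $Q_i$. Put $b'=b_i-\partial g_i\ge0$.

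*Pushing preserves val.* The map $f\mapsto f-g_i$ is a bijection from the preflows of $(A\cup H_i,b_i)$ to those of $(A\cup R_i,b')$, and $b_i-\partial f=b'-\partial(f-g_i)$.

*Replacing preserves val.* Since $g_i$ is maximum, no vertex of $I_i$ with $b'>0$ can reach $Q_i$ in $R_i$. So no such vertex can reach $t$ in $A\cup R_i$. By (∗), some optimal preflow of $(A\cup R_i,b')$ restricts to a $Q_i$-flow on $R_i$. Likewise, since the centre of $S_i$ has no supply, some optimal preflow of $(A\cup S_i,b_{i-1})$ restricts to a $Q_i$-flow on $S_i$.

By Lemma 3, a $Q_i$-flow on either of $R_i$ and $S_i$ can be exchanged for one on the other, without changing $\partial f$ on $A$. Since $b'=b_{i-1}$ on $A$, the exchange turns each of these optimal preflows into an equally good preflow of the other network. So the two values are equal. ∎

We obtain $\lambda$ by running one sweep with $M=c(\{s\})$.

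### A second sweep finds the flow

Now run Sweep($\lambda$), starting again from $G$. The total supply begins at $\lambda$, and pushing does not change it. By Lemma 5, all $\lambda$ units end at $t$. So this sweep discards nothing, and

$$b_{i-1}=b_i-\partial g_i\quad\text{for every }i,$$

where functions are extended by zero outside their domains.

For $i=0,1,\dots,k$ we construct a flow $f_i$ in $N_i$ with

$$\partial f_i=b_i-\lambda\mathbf 1_t.\tag{2}$$

Here $\mathbf 1_t$ is the indicator function of $t$. Take $f_0=0$. Given $f_{i-1}$, equation (2) shows that its restriction to $S_i$ is a $Q_i$-flow. Use Lemma 3 to find a $Q_i$-flow $h_i$ in $R_i$ with the same pattern. Let $f_i$ be $g_i+h_i$ on $H_i$ and $f_{i-1}$ elsewhere. This is a flow in $N_i$, and

$$\partial f_i=\partial f_{i-1}+\partial g_i=b_i-\lambda\mathbf 1_t.$$

The update is done in place. It takes $O(1)$ calls and time linear in the size of $P_i^+$.

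At the end, $\partial f_k=\lambda\mathbf 1_s-\lambda\mathbf 1_t$, so $f_k$ is a maximum $s$–$t$ flow in $G$. This proves Proposition 4. ∎

## 4. Proof of Theorem 1

We convert the given decomposition into an ordered one in which every $P_i^+$ is planar or has treewidth at most $w$. Pieces with at most three vertices are treated as pieces of bounded treewidth.

**Make triangles into faces.** Triangulate each planar piece and replace it by the tree of parts given by (T). A clique cannot have vertices strictly on both sides of a triangle, so every clique of the piece lies in one part. Reattach each old tree edge to a part containing its clique. The nonempty cliques of size at most three in a part are its vertices, edges and faces, so sorting these finds all the attachments in $O(n\log n)$ time. The result is a decomposition of size $O(n)$ in which every triangle of a planar piece bounds a face.

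**Order the pieces.** Give each piece its own copies of its edges. For each edge of $G$, put its two capacities on one copy. All remaining edges get capacity zero in both directions, so the flow problem is unchanged. Attach a new root $P_0=\{t\}$ to a piece containing $t$, and number the pieces so that parents precede children. By the subtree condition, $Q_i$ is the set that $P_i$ shares with its parent. So we have an ordered decomposition in which $Q_i$ is a clique in both $P_i$ and $P_{p(i)}$.

**Give siblings distinct boundaries.** Whenever $Q_j=Q_i$ for some $1\le j<i$, reset $p(i)$ to the largest such $j$. This takes one more sort. The boundaries do not change, and $Q_i$ is still a clique in $P_{p(i)}$. If $j<i$ and $Q_j=Q_i$, then now $p(i)\ge j>p(j)$, so $i$ and $j$ are not siblings.

**Check the graphs $P_i^+$.** Suppose $P_i$ is a planar piece. The three-vertex boundaries of its children bound distinct faces, so we can draw each corresponding new vertex inside its own face. Every other new vertex is isolated, is pendant, or can be drawn alongside an edge of $P_i$. Hence $P_i^+$ is planar.

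Suppose instead that $P_i$ has treewidth at most $w$. Each child's boundary is a clique, so it lies in a bag of a tree decomposition of $P_i$ of width at most $w$. Attach to that bag a new bag consisting of the boundary and its new vertex. The new bag has at most four vertices, so $P_i^+$ has treewidth at most $w$.

Attaching pendant vertices preserves both properties. Thus (P) or (W) answers each call of Proposition 4 in $O(n_i\log n)$ time, where $n_i=|V(P_i^+)|$. Since
$$\sum_i n_i=k+\sum_i|V(P_i)|=O(n),$$
the total time is $O(n\log n)$. ∎

## 5. Remark: why the residual star is needed

In the arXiv version of [CE], the replacement for the piece containing $s$ is computed from seven numbers: the minimum cut values from $s$ to the nonempty subsets of its boundary. These numbers do not suffice, because flow may leave the piece and later pass through it again.

For example, let the boundary be $\{q_1,q_2,q_3\}$. Let the piece containing $s$ have unit-capacity paths $s\to q_1$ and $q_2\to u\to q_3$. Let the other piece have unit-capacity paths $q_1\to v\to q_2$ and $q_3\to t$. Complete each piece to an octahedron with zero-capacity edges, so that no refinement splits it. The maximum flow has value 1. Setting the capacity of $q_2\to u$ to zero lowers this value to 0, but changes none of the seven numbers.

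The general four-terminal mimicking network of [HKNR] retains the missing information, but it too can destroy planarity. In our proof the star of the residual network retains it, while the piece stays planar. This remark concerns only the arXiv version, and the statement of the theorem is unaffected.
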